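# Short proofs of the Hyde–Jonušas–Mitchell–Péresse theorems on universal sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of both main theorems of Hyde, Jonušas, Mitchell and Péresse on universal sequences of words. The first transfers universality between symmetric groups, and related inverse monoids, on sets of different sizes. Our proof also removes its regularity hypothesis. The second is a sufficient condition for universality in the full transformation monoid. As a separate complement, we show that the bound $2^{\aleph_0}$ in the first theorem is sharp for symmetric groups.

## 1. Results and previous work

Alphabets are finite or countably infinite, maps act on the right, $\varepsilon$ is the empty word, and $\mathfrak c=2^{\aleph_0}$. A *factor* of a word is a contiguous subword.

A sequence $w_1,w_2,\ldots\in A^+$ is *universal* for a semigroup $M$ if, for all $f_1,f_2,\ldots\in M$, some homomorphism $A^+\to M$ sends each $w_n$ to $f_n$.

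Let $\alpha$ be $0$ or an infinite cardinal. Write $I(X,\alpha)$ for the monoid of partial permutations of $X$ whose domain and range each omit at most $\alpha$ points. Thus $I(X,0)=\operatorname{Sym}(X)$. For $\alpha\ge |X|$ we get the symmetric inverse monoid $I(X)$.

**Theorem A.** *Let $\aleph_0\le |X|<|Y|$.*

*(i) If $\alpha=0$ or $\alpha\ge|Y|$, then every sequence universal for $I(X,\alpha)$ is universal for $I(Y,\alpha)$.*

*(ii) If $|X|>\mathfrak c$, and either $\alpha<|X|$ or $\alpha\ge |Y|$, then every sequence universal for $I(Y,\alpha)$ is universal for $I(X,\alpha)$.*

For the second theorem, fix $w_1,w_2,\ldots\in A^+$. Let $S$ be the least submonoid of $A^*$ such that, for all $s,s'\in S$ and $v,y,y'\in A^*$:

- **(1)** if $w_n=svyvs'$, then $v\in S$;
- **(2)** if $w_m=svy$ and $w_n=y'vs'$ with $m\ne n$, then $v\in S$.

It exists because $A^*$ satisfies these conditions and intersections preserve them. Let $p_n$ be the longest prefix, and $q_n$ the longest suffix, of $w_n$ that belongs to $S$.

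**Theorem B.** *Suppose that, for every $n$, we have $w_n=p_nu_nq_n$, where $u_n$ is nonempty and is a factor neither of $p_n$ nor of any $w_m$ with $m\neq n$. Then $(w_n)$ is universal for $X^X$ for every infinite set $X$.*

In [4], the existence of the nonempty middle factor $u_n$ is expressed by the equivalent condition that there is no factorization $w_n=stv$ with $st,tv\in S$.

### Previous work

Theorem A is [4, Theorem 2.1], except that part (ii) there assumes that $|X|$ is regular. A further argument removes this assumption for $\operatorname{Sym}(X)$ and $I(X)$ [4, Corollaries 2.3 and 2.4]. For finite sequences and symmetric groups, independence of the cardinality above $\mathfrak c$ follows from earlier work of Droste and Shelah [2].

Theorem B, for two letters, is [4, Theorem 3.3]. It covers the classical sequences of Sierpiński [8] and Banach [1]. The case $S=\{\varepsilon\}$ also follows from work of McNulty [6].

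I know of no proofs of the full theorems other than those in [4].

### What is new

**For Theorem A**, we keep from [4] the ideas of counting isomorphism types of components and padding with copies of one type. The proof in [4] then closes $X$ under a solution of the padded problem and constructs an isomorphism from that closure back to $X$. This requires a type that occurs $|X|$ times, which is why regularity is assumed. We instead treat the frequent types separately and keep the required number of components of each solution. The closure, the isomorphism construction and the regularity hypothesis all disappear. Both corollaries in [4] become special cases.

**For Theorem B**, we keep the idea of making $S$ act by permutations and applying $f_n$ when $u_n$ has been read. The proof in [4] uses two lemmas and eight claims, eventually constant sequences with entries in a free group, and a comparison of two actions. We use one action on $X\times A^*$, given by one rule and verified by one induction. The key observation is that appending a fixed word to all *nonempty* words is a partial map that extends to a permutation, for cardinality reasons alone.

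Sections 2 and 3 contain these two proofs and use no outside results. Section 4, which is not needed for them, proves the following.

**Theorem C.** *There is a sequence of words over a finite alphabet that, for infinite $X$, is universal for $\operatorname{Sym}(X)$ if and only if $|X|>\mathfrak c$.*

So the hypothesis $|X|>\mathfrak c$ in Theorem A(ii) cannot be weakened. This answers [4, Question 2.5] negatively for symmetric groups; I know of no earlier answer. We do not settle that question for $I(X)$.

## 2. Proof of Theorem A

A *system* is a set with a countable indexed family of partial permutations. Its *components* are the connected components of the graph joining each point to its images. They are countable. We write $+$ for disjoint union of systems, and $\mu V$ for the disjoint union of $\mu$ copies of $V$.

Fix the words $w_n\in A^+$. A *solution* of a system $(f_n)$ is a system on the same set, indexed by $A$, in which each $w_n$ evaluates to $f_n$. Two facts are immediate.

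- A disjoint union of solutions solves the disjoint union of the systems.
- Any union of components of a solution is a union of components of the original system, and solves that subsystem.

Call a point *bad* for a system if it is missing from the domain or range of one of the maps. As $\alpha$ is $0$ or infinite, a system on $X$ lies in $I(X,\alpha)$ exactly when it has at most $\alpha$ bad points. If $\alpha\ge|Y|$, this imposes no restriction on either $X$ or $Y$. In that case we instead declare that no point is bad, and reset $\alpha$ to $0$.

With this convention, $\alpha=0$ in (i) and $\alpha<|X|$ in (ii). Universality means that every system with at most $\alpha$ bad points has a solution with at most $\alpha$ bad points.

**(i)** A system on $Y$ has $|Y|$ components. Partition them into families of $|X|$ components each. Each family covers exactly $|X|$ points, so we can solve on each family and take the union.

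**(ii)** Put $\theta=\max(\mathfrak c,\alpha)<|X|$ and $\lambda=|Y|$. Write a given system on $X$, with at most $\alpha$ bad points, as
$$B+\sum_V\mu_VV.$$
Here $V$ runs over the isomorphism types of components that occur $\mu_V>\theta$ times, and $B$ collects the other components. There are at most $\mathfrak c$ types of countable systems, so $|B|\le\theta$ and at least one $V$ occurs. No $V$ has a bad point, since $\mu_V>\alpha$.

Attach $B$ to one of the summands. It now suffices to solve each $D+\mu_VV$, where $D$ is $B$ or empty, with at most $\alpha$ bad points, and with none if $D$ is empty.

By hypothesis, $D+\lambda V$ has a solution with at most $\alpha$ bad points. This solution has $\lambda$ components, of which at most $\theta$ meet $D$ or contain a bad point. Keep those that meet $D$, together with $\mu_V$ others that contain no bad point.

Each kept component contains countably many copies of $V$, and each one that misses $D$ contains at least one. So we have kept $D$ and exactly $\mu_V$ copies of $V$. This is the required solution. ∎

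## 3. Proof of Theorem B

Call $C\subseteq A^+$ *non-overlapping* if, whenever a nonempty word $v$ is a prefix of $c\in C$ and a suffix of $d\in C$, we have $v=c=d$. One word of $C$ may still occur strictly inside another.

**Lemma 1.** *Let $C$ be non-overlapping, let $Z=X\times A^*$, and let $g_c:Z\to Z$ be given for each $c\in C$. Suppose that $(x,v)g_c=(x,vc)$ whenever $v\ne\varepsilon$ and $c$ is a proper factor of a word of $C$. Then there is an action of $A^*$ on $Z$ in which each $c\in C$ acts as $g_c$.*

*Proof.* A word has at most one suffix in $C$, so we may let each letter $a$ act by
$$(x,v)\cdot a=\begin{cases}(x,v')g_d&\text{if } va=v'd\text{ with } d\in C,\\ (x,va)&\text{otherwise.}\end{cases}$$

Fix $c\in C$. We show by induction that $(x,v)\cdot r=(x,vr)$ for every proper prefix $r$ of $c$. The only step to check is one where $r\neq\varepsilon$ and $vr=v'd$ with $d\in C$. Since $C$ is non-overlapping, $r$ is not a suffix of $d$, so $d$ is a proper suffix of $r$. Hence $v'\ne\varepsilon$ and $d$ is a proper factor of $c$. The step therefore produces $(x,v')g_d=(x,v'd)=(x,vr)$, as required.

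Reading the last letter of $c$ now gives $(x,v)\cdot c=(x,v)g_c$. ∎

Assume the hypotheses of Theorem B. Let $T$ be the set of nonempty words of $S$ that are not products of two nonempty words of $S$. By induction on length, $T$ generates $S$. Put $C=T\cup\{u_1,u_2,\ldots\}$.

**Lemma 2.** *No $u_n$ is a factor of a word of $T$, and $C$ is non-overlapping.*

*Proof.* Let $t\in T$. The submonoid $S\setminus\{t\}$ violates (1) or (2), necessarily with $v=t$. So there are $s,s'\in S$ such that $st$ is a prefix of some $w_m$ and $ts'$ is a suffix of some $w_n$. As $st,ts'\in S$, these two occurrences of $t$ lie within $p_m$ and $q_n$ respectively. Call them the *left* and *right occurrences* of $t$. The first assertion follows, because no $u_k$ is a factor of any $p_m$.

For $u_n$, take the middle factor of $w_n=p_nu_nq_n$ as both its left and its right occurrence. In all cases, the prefix before a left occurrence and the suffix after a right occurrence belong to $S$.

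Let $c,d\in C$, and exclude the case $c=d=u_n$. If the left occurrence of $c$ and the right occurrence of $d$ lie in the same $w_n$, then the first lies wholly before the second. Thus (1) and (2) give
$$c=svy,\quad d=y'vs',\quad s,s'\in S\quad\Longrightarrow\quad v\in S.\tag{3}$$

Suppose that $C$ is not non-overlapping, and choose a counterexample $v,c,d$ with $v$ shortest. We claim that $v\in S$. This follows from (3) unless $c=d=u_n$. In that case the prefix $v$ and the suffix $v$ of $u_n$ are disjoint, since their overlap would be a shorter counterexample. So (1) gives $v\in S$.

If $c=u_m$, then $p_mv\in S$ contradicts the maximality of $p_m$. If $d=u_n$, then $vq_n\in S$ contradicts the maximality of $q_n$. Hence $c,d\in T$.

Write $c=vr$ and $d=r'v$. Applying (3) to the pair $c,c$ with $s=v$, $s'=\varepsilon$ gives $r\in S$. Applying it to $d,d$ with $s=\varepsilon$, $s'=v$ gives $r'\in S$. By the definition of $T$, both $r$ and $r'$ are empty. So $v=c=d$, a contradiction. ∎

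*Proof of Theorem B.* The set $Z=X\times A^*$ has cardinality $|X|$, so it suffices to realize arbitrary maps $f_n:Z\to Z$.

For $t\in T$, consider the injection $(x,v)\mapsto(x,vt)$ defined on $X\times A^+$. Its domain and range both miss $X\times\{\varepsilon\}$, so both have complements of size $|X|$ in $Z$. Extend it to a permutation $g_t$ of $Z$.

Factor $p_n$ and $q_n$ over $T$, and let $P_n$ and $Q_n$ be the corresponding products of the permutations $g_t$. By Lemma 2 and the hypothesis, the $u_n$ are distinct, lie outside $T$, and are not proper factors of words of $C$. We may therefore set
$$g_{u_n}=P_n^{-1}f_nQ_n^{-1}$$
and apply Lemma 1. In the resulting action, $w_n=p_nu_nq_n$ acts as $P_ng_{u_n}Q_n=f_n$. ∎

## 4. Complement: proof of Theorem C

We use two familiar ideas. The relations $z=x^2=y^3$ force $z$ to commute with $x$ and $y$, as in the trefoil group. Centralizers detect the threshold $\mathfrak c$, as in the first-order theory of symmetric groups (cf. [5, 7]).

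We first allow inverses in words. Write $g^h=h^{-1}gh$ and $[x,y]=x^{-1}y^{-1}xy$. Consider this countable family of group words in the letters $z,x_i,y_i,b_i,c_i,d_1,\dots,d_8$:

- **(a)** $(zx_i^{-2})^{b_i}$ and $(zy_i^{-3})^{c_i}$, for $i\ge1$;
- **(b)** $[x_{4n-3},y_{4n-3}]\cdots[x_{4n},y_{4n}]$, for $n\ge1$;
- **(c)** $z^{d_1}\cdots z^{d_8}$.

### The family is not universal when $\aleph_0\le|X|\le\mathfrak c$

We may assume $\mathbb Q\subseteq X\subseteq\mathbb R$. For each rational $q$, choose a permutation whose set of fixed points is $X\cap(-\infty,q)$. Prescribe these permutations as the values of (b). Prescribe the identity for all the words (a), and a nonidentity permutation for (c).

In a solution, $z=x_i^2=y_i^3$ for all $i$. So $z$ commutes with every value of (b), and hence preserves every set $X\cap(-\infty,q)$. Thus $z=1$, contradicting the value of (c).

### The family is universal when $|X|=\kappa:=\mathfrak c^+$

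Call an involution of a set of size $\kappa$ *balanced* if it has $\kappa$ fixed points and $\kappa$ transpositions.

Every permutation of such a set is a product of four balanced involutions. Indeed, each cycle is a product of two reflections, so it suffices to write each $j$ with $j^2=1$ as a product of two balanced involutions. If $j$ has $\kappa$ transpositions, split them into two families of size $\kappa$. Otherwise write $j=(jh)h$, where $h$ is balanced, moves only fixed points of $j$, and leaves $\kappa$ of them fixed.

For $k\in\{1,2,\ldots,\infty\}$, let $\mathbb Z_k$ be the cyclic group of order $k$ and let $D_k$ be a set of size $\kappa$. On $\bigsqcup_k\mathbb Z_k\times D_k$, let $z$ add $1$ to the first coordinate, and let $j$ act through a balanced involution of each $D_k$. Call a pair of permutations *standard* if it is isomorphic to such a pair $(z,j)$. All standard pairs are isomorphic.

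**Lemma 3.** *Let $(z,j)$ be a standard pair on $X$, and let $r,r'\in\operatorname{Sym}(X)$. There are $x,y\in\operatorname{Sym}(X)$ such that $[x,y]=j$, $zx^{-2}$ is conjugate to $r$, and $zy^{-3}$ is conjugate to $r'$.*

*Proof.* It suffices to construct $x,y,z$ on some set so that $(z,[x,y])$ is standard and $zx^{-2},zy^{-3}$ have the cycle types of $r,r'$.

Start with a copy of $X$, on which we put $x=y=(r')^{-1}r$ and $z=rx^2$. There $zx^{-2}=r$, $zy^{-3}=r'$ and $[x,y]=1$.

Since $\kappa$ is regular and uncountable, $r$ has $\kappa$ cycles of some length $l$, and $r'$ has $\kappa$ cycles of some length $l'$. Choose $\rho,\rho'\in\mathbb C^\times$ of orders $l,l'$. For each $k\in\{1,2,\dots,\infty\}$, choose $\zeta\in\mathbb C^\times$ of order $k$, and then $\xi,\eta$ with $\zeta=\rho\xi^2=\rho'\eta^3$. Add $\kappa$ copies of $\mathbb C^\times\times\{1,\dots,5\}$, on which
$$z=(\zeta,\mathrm{id}),\qquad x=(\xi,(12)(34)),\qquad y=(\eta,(123)).$$
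The first entries act by multiplication.

On these copies, $zx^{-2}=(\rho,\mathrm{id})$ and $zy^{-3}=(\rho',\mathrm{id})$, so the two overall cycle types are unchanged. Also, $[x,y]$ acts only on the second coordinate, as a double transposition fixing $5$. Hence, for each $k$, it fixes $\kappa$ of the $k$-cycles of $z$ pointwise and interchanges the remaining $\kappa$ in pairs, commuting with $z$. So $(z,[x,y])$ is standard. ∎

Now prescribe arbitrary values for (a), (b) and (c), and let $g_n$ be those for (b). The system $(g_n)$ has $\kappa$ components of at most $\mathfrak c$ types, so it has the form $B+\kappa V$ with $V$ nonempty.

Splitting $\kappa V$ into countably many copies of itself, we can identify $X$ with $\bigsqcup_k\mathbb Z_k\times D_k$ so that each $g_n$ acts through the second coordinates. Here $D_1$ carries $B+\kappa V$ and every other $D_k$ carries $\kappa V$. Let $z$ add $1$ to the first coordinate.

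Factoring $g_n$ on each $D_k$ gives $g_n=j_{4n-3}\cdots j_{4n}$, with every pair $(z,j_i)$ standard. Lemma 3 then supplies $x_i,y_i,b_i,c_i$ solving (a) and (b).

Finally, $j_1=z^{-1}(zj_1)$. Both factors have $\kappa$ cycles of every length, so both are conjugate to $z$. Every balanced involution of $X$ is conjugate to $j_1$. Hence every permutation is a product of eight conjugates of $z$, which solves (c).

### Removing inverses and making the alphabet finite

Write each of our group words as $w=u_1v_1^{-1}\cdots u_mv_m^{-1}$, where the $u_i,v_i$ are possibly empty words without inverses. Take new letters $t_1,\dots,t_{2m-1}$, used only for this $w$, and put $t_0=t_{2m}=\varepsilon$. Replace $w$ by the $2m$ words
$$t_{2i-2}u_it_{2i-1},\qquad t_{2i}v_it_{2i-1}\qquad(1\le i\le m).$$

Prescribe values $h_1,\dots,h_{2m}$ for these in a group. Given values of the old letters, the first $2m-1$ equations determine $t_1,\dots,t_{2m-1}$ in turn. The last equation is then equivalent to
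$$w=h_1h_2^{-1}\cdots h_{2m-1}h_{2m}^{-1}.$$
So the new family is universal for exactly the same groups as the old one. By the two cases above and Theorem A(i), it is universal for $\operatorname{Sym}(X)$, with $X$ infinite, exactly when $|X|>\mathfrak c$.

Galvin [3] constructed a sequence of group words in two letters that is universal for every infinite symmetric group (see also [4, §1]). Regarding the two inverses as new letters gives such a sequence $e_1,e_2,\ldots$ of semigroup words in four letters. Substitute $e_i$ for the $i$th letter of our alphabet. Since the $e_i$ can take arbitrary values simultaneously, this does not affect universality for any infinite symmetric group. ∎
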